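\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[round]{natbib}

\title[Deformed Images of the Brownian Sheet]{Images of the Brownian Sheet under All Smooth Deformations of Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dimh}{\dim_{\mathscr{H}}}
\newcommand{\dimp}{\dim_{\mathscr{P}}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\AR}{\mathscr{A}^\alpha_R}
\newcommand{\ball}{\mathcal{B}}

\begin{document}
\begin{abstract}
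Let $B$ be the $N$-parameter Brownian sheet in $\R^d$, and let $F$ be a compact set of times. Khoshnevisan and Xiao showed that if $\dimh F>\frac d2$, then $B(\theta F)$ has interior points for all rotations $\theta$ at once. We determine how far the family of rotations can be enlarged.

(1) The conclusion holds simultaneously for all $C^\alpha$ diffeomorphisms of time and all $C^{\alpha/2}$ drifts, provided that $\alpha>(2\dimp F-d)/(2\dimh F-d)$. This threshold is sharp. In particular, their hypothesis alone suffices for all $C^\infty$ diffeomorphisms.

(2) We find the threshold for each individual $F$. It is expressed by a covering dimension $D_\alpha F$. If $D_\alpha F>\frac d2$, then the image of every $C^\alpha$ deformation of $F$ has interior points. If $D_\alpha F<\frac d2$, then arbitrarily small $C^\alpha$ deformations make the image nowhere dense.

The main tools are a Frostman lemma for $D_\alpha$, obtained from Brouwer's theorem, and a square-function estimate that requires only sectorial local nondeterminism.
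\end{abstract}
\maketitle\tableofcontents

\section{Introduction}

Throughout, $B=(B_1,\ldots,B_d)$ is the $(N,d)$-Brownian sheet. Its coordinates are independent, continuous, centered Gaussian fields on $\R^N_+$ with
\begin{equation}
\E[B_i(s)B_i(t)]=\prod_{k=1}^N\min(s_k,t_k).
\end{equation}
We fix a non-random, nonempty compact set $F\subset(0,\infty)^N$ and ask when its image has interior points.

For linear Brownian motion, \citet{Kaufman} showed that $\dimh F>\frac12$ is enough; here and below $\dimh$ and $\dimp$ are the Hausdorff and packing dimensions. \citet{Pitt} and \citet{Kahane} treated fractional Brownian motion. For the sheet, \citet{Mountford} proved that if $\dimh F>\frac d2$, then $B(\theta F)$ has interior points for almost every rotation $\theta$. \citet[Theorem 1.4]{KX} removed the exceptional rotations: almost surely there is a finite subset of $\R^d$ that meets the interior of every $B(\theta F)$. They also proved that $B(F)$ is a.s.\ Lebesgue-null when $F$ has zero $\frac d2$-dimensional capacity, so the number $\frac d2$ cannot be lowered.

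Later work extends the interior-point theorem for a fixed set to other Gaussian fields \citep{ShiehXiao,WuXiao} and to a fixed drift \citep{EH}. Less is known about uniform statements. \citet{SS} prove them for spatially independent martingales and parameter families of controlled entropy. For Brownian motion on a time interval, \citet{BB1,BB2} show that local times are bounded over a ball of H\"older curves of any order greater than $\frac12$. Also on an interval, \citet{RT} show that Besov regularity of occupation measures survives suitable reparametrizations and, with some loss, suitable drifts.

Our aim is to replace the rotations by all maps of a given smoothness. The deformation may then be chosen after the sample function has been seen, with infinitely many degrees of freedom. We know of no earlier result of this kind for fractal time sets, even when $N=d=1$.

Fix a closed cube $K$ whose interior contains $F$. If $\beta=k+\theta$ with $k\ge0$ an integer and $0<\theta\le1$, then $C^\beta$ is the Banach space of maps on $K$ whose derivatives of order $k$ exist and are $\theta$-H\"older. Let $c^\beta$ be the closure of the $C^\infty$ maps in $C^\beta$. Call $\phi:K\to\R^N$ \emph{admissible} if, for some $R>1$,
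\begin{equation}\label{eq:adm}
\phi(F)\subset[1/R,R]^N\quad\text{and}\quad|\phi(s)-\phi(t)|\ge|s-t|/R\quad\text{for all }s,t\in F.
\end{equation}
This is an open condition in $C^\alpha$ for $\alpha\ge1$. Any $C^\alpha$ diffeomorphism from a neighborhood of $F$ into $(0,\infty)^N$ agrees on $F$ with an admissible element of $C^\alpha$. Let $\AR$ be the set of pairs $(\phi,f)$ such that $\phi$ satisfies \eqref{eq:adm}, $f$ maps $K$ to $\R^d$, $\|\phi\|_{C^\alpha}\le R$, and $\|f\|_{C^{\alpha/2}}\le R$.

\begin{theorem}\label{th:smooth}
Suppose that $\dimh F>\frac d2$ and
\begin{equation}\label{eq:threshold}
\alpha>\frac{2\dimp F-d}{2\dimh F-d}.
\end{equation}
Then almost surely, for every $R>1$, there are $\zeta_1,\ldots,\zeta_m\in\R^d$ such that for each $(\phi,f)\in\AR$ some $\zeta_j$ is interior to $(B\circ\phi+f)(F)$.

The threshold is sharp. If $\frac d2<\underline s<\overline s\le N$ and $1<\alpha<(2\overline s-d)/(2\underline s-d)$, then there is a compact $F$ with $\dimh F=\underline s$ and $\dimp F=\overline s$ such that, almost surely, $B(\phi F)$ is nowhere dense for some maps $\phi$ arbitrarily close to the identity in $C^\alpha$.
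\end{theorem}

Thus the hypothesis $\dimh F>\frac d2$ of Khoshnevisan and Xiao already suffices for all $C^\infty$ diffeomorphisms; see Remark~\ref{rem:rot} for the special case of rotations. When $\dimh F=\dimp F$, every $\alpha>1$ works. Taking $F=[1,2]^k\times\{1\}^{N-k}$ gives the following consequence. Outside a single null set, $B(M)$ has interior points for \emph{every} submanifold $M\subset(0,\infty)^N$ that has dimension $k>\frac d2$ and is of class $C^\alpha$ for some $\alpha>1$.

Theorem~\ref{th:smooth} is a worst-case statement over sets with two given dimensions. It follows from a criterion that applies to each set separately. Let $\D_n$ be the family of closed dyadic cubes of side $2^{-n}$. For $\alpha>1$ and $\gamma\ge0$, say that $F$ is \emph{$(\alpha,\gamma)$-thin} if there is a constant $A$ such that, for every $n_0$, $F$ has a finite cover $\CC\subset\bigcup_{n\ge n_0}\D_n$ with
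\begin{equation}\label{eq:thin}
\#\{q\in\CC\cap\D_n:\ q\subset Q\}\le A\,2^{\gamma(n-m)}\quad\text{whenever }Q\in\D_m,\ \ \frac n\alpha\le m\le n.
\end{equation}
Define
\begin{equation}
D_\alpha F=\inf\{\gamma\ge0:\ F\text{ is $(\alpha,\gamma)$-thin}\}.
\end{equation}
If \eqref{eq:thin} is imposed for all $m\le n$, it becomes the non-concentration condition of \citet{KT} and leads to the Hausdorff dimension. Linking two scales by a power, as we do, is in the spirit of the dimension spectra of \citet{FY}. The range $m\ge n/\alpha$ appears because a $C^\alpha$ map can move cubes of side $2^{-n/\alpha}$ independently of one another through distances of order $2^{-n}$.

\begin{theorem}\label{th:main}
Let $N,d\ge1$ and $\alpha>1$.
\begin{enumerate}
\item Suppose $D_\alpha F>\frac d2$. Then there is a non-random probability measure $\mu$ on $F$ for which the following holds almost surely, for every $R>1$. For each $(\phi,f)\in\AR$, the image of $\mu$ under $B\circ\phi+f$ has a density $L(\phi,f,\cdot)$. The function $L$ is continuous on $\AR\times\R^d$, where $\AR$ has the uniform topology. Moreover, some finite subset of $\R^d$ meets the interior of $(B\circ\phi+f)(F)$ for every $(\phi,f)\in\AR$.
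\item Suppose $D_\alpha F<\frac d2$. Then almost surely $B(\phi F)$ is nowhere dense for all $\phi$ in a residual subset of the admissible maps in $c^\alpha$. Also, $(B+f)(F)$ is nowhere dense for all $f$ in a residual subset of $c^{\alpha/2}$.
\end{enumerate}
\end{theorem}

The restriction $\alpha>1$ is needed: $C^1$ deformations can destroy the interior even when $\dimh F=N$ (Proposition~\ref{pr:C1}). We do not decide the boundary case $D_\alpha F=\frac d2$.

As in the work of Kaufman, Pitt, and Khoshnevisan and Xiao, interior points come from a continuous local time. Kolmogorov's continuity theorem does not apply to the infinite-dimensional set $\AR$. On a small enough cube, however, the members of $\AR$ are close to a polynomially large set of models. We prove square-root cancellation for each model. We then add over only those cubes that come near the given level, and their total weight is bounded by the local time of the previous scale. For the converse we push $F$ off a level set one scale at a time, with the help of the Lov\'asz local lemma.

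Section~2 studies $D_\alpha$, and Section~3 contains the Gaussian estimates. The two parts of Theorem~\ref{th:main} are proved in Sections~4 and~5, and Theorem~\ref{th:smooth} is deduced in Section~6. Section~7 treats $C^1$ maps. Section~8 records an improved H\"older exponent for local times.

The letters $A$ and $c$ stand for positive finite constants that may change from line to line. The closed ball of center $x$ and radius $r$ is $\ball(x,r)$, and $\|\cdot\|_p$ is the $L^p$ norm of a random variable. We often use the modulus of continuity of the sheet \citep{OP}: for each $b>0$ there is an a.s.\ finite random variable $\Xi$ such that
\begin{equation}\label{eq:modulus}
|B(u)-B(v)|\le\Xi\sqrt{r\log(2/r)}\quad\text{if }u,v\in[0,b]^N,\ |u-v|\le r\le1.
\end{equation}

\section{The Dimension $D_\alpha$}

We write $\ell(q)$ for the side of a dyadic cube $q$. If $q\in\D_n$ and $m\le n$, then $q|m$ is the member of $\D_m$ that contains $q$.

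\subsection{Comparison with Other Dimensions}

\begin{lemma}\label{lem:dim}
\begin{enumerate}
\item The function $\alpha\mapsto D_\alpha F$ is non-decreasing and continuous on $(1,\infty)$.
\item For all $\alpha>1$,
\[
\frac{\alpha\dimh F-\dimp F}{\alpha-1}\le D_\alpha F\le\dimh F.
\]
\item If $0\le\gamma<\underline s<\overline s\le N$ and $1<\alpha<(\overline s-\gamma)/(\underline s-\gamma)$, then there is an $(\alpha,\gamma)$-thin compact set $F\subset[1,2]^N$ with $\dimh F=\underline s$ and $\dimp F=\overline s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Monotonicity is clear. Suppose \eqref{eq:thin} holds, $\alpha'>\alpha$, and $n/\alpha'\le m<n/\alpha$. Split $Q\in\D_m$ into cubes of generation $\lceil n/\alpha\rceil$. This bounds the left side of \eqref{eq:thin} by $2^NA\,2^{Nn(1/\alpha-1/\alpha')}2^{\gamma(n-m)}$. Since $n\le(n-m)\alpha/(\alpha-1)$, we get
\[
D_{\alpha'}F\le D_\alpha F+N\,\frac{1-\alpha/\alpha'}{\alpha-1}.
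\]

(2) Let $\gamma>D_\alpha F$ and $s>\dimp F$. Then $F$ is a countable union of sets $E$ of upper box dimension less than $s$. Apply \eqref{eq:thin} with $m=\lceil n/\alpha\rceil$. At most $A_E2^{n(s/\alpha+\gamma(1-1/\alpha))}$ cubes of $\CC\cap\D_n$ meet $E$. Summing over $n\ge n_0$ and letting $n_0\to\infty$ gives $\dimh E\le s/\alpha+\gamma(1-1/\alpha)$. The lower bound follows.

Next let $\gamma>\dimh F$. Among the finite dyadic covers of $F$ with $\sum\ell(q)^\gamma\le2^{-\gamma n_0}$, take one with the fewest cubes. It satisfies \eqref{eq:thin} with $A=1$. Otherwise, two or more of its cubes could be replaced by $Q$ without increasing the sum.

(3) Let $n_0=0$ and $n_k=k!$ for $k\ge1$. For $n_k\le u\le n_{k+1}$ put
\[
\beta(u)=\min\{\underline s\,n_k+\overline s\,(u-n_k),\ \underline s\,n_{k+1}-\gamma(n_{k+1}-u)\}.
\]
Then $\beta$ is continuous and $\underline s\,u\le\beta(u)\le\overline s\,u$. On $[n_k,n_{k+1}]$ its slope changes from $\overline s$ to $\gamma$ at a point $u_k\sim n_{k+1}(\underline s-\gamma)/(\overline s-\gamma)$, and $\beta(u_k)/u_k\to\overline s$.

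Start from $[1,2]^N$, and keep $2^{\lfloor\beta(n+1)\rfloor-\lfloor\beta(n)\rfloor}$ children of each cube kept in generation $n$. Let $F$ be the limit set. Its natural measure gives mass comparable to $2^{-\beta(n)}$ to every ball of radius $\sqrt N2^{-n}$ centered in $F$. Hence $\dimh F=\liminf\beta(n)/n=\underline s$ and $\dimp F=\limsup\beta(n)/n=\overline s$; see \citet[Chapter 2]{Falconer}. For large $k$ we have $u_k\le n_{k+1}/\alpha$, so the cubes kept in generation $n_{k+1}$ satisfy \eqref{eq:thin} with $A=2$.
\end{proof}

\subsection{A Frostman Lemma}

Closed dyadic cubes overlap, so we record how mass is shared among them. A \emph{mass distribution} on $F$ is a probability measure $\mu$, together with measures $\mu_q$ carried by $F\cap q$, such that $\mu=\sum_{q\in\D_0}\mu_q$ and each $\mu_q$ is the sum of the measures of the children of $q$. Put
\[
\mu[q]=\mu_q(F),\qquad w(q)=\ell(q)^{-d/2}\mu[q].
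\]

\begin{lemma}\label{lem:frostman}
If $0\le\gamma<D_\alpha F$, then there are an integer $n_0$ and a mass distribution on $F$ such that
\begin{equation}\label{eq:frostman}
\mu[q]\le\max_{n/\alpha\le m<n}2^{-\gamma(n-m)}\mu[q|m]\qquad\text{for all }n\ge n_0,\ q\in\D_n.
\end{equation}
\end{lemma}

\begin{proof}
Choose $n_0\ge\alpha/(\alpha-1)$ so that no finite cover of $F$ by cubes of generation at least $n_0$ satisfies \eqref{eq:thin} with $A=1$. Fix $n_1\ge n_0$, and call the cubes of $\D_{n_1}$ that meet $F$ \emph{leaves}. Let $\Sigma$ be the simplex of probability vectors on the leaves. For $\nu\in\Sigma$, let $\nu[q]$ be the total mass of the leaves contained in $q$. Call $q\in\D_n$, where $n_0\le n\le n_1$, \emph{heavy} for $\nu$ if
\[
\nu[q]>2^{-\gamma(n-m)}\nu[q|m]\quad\text{for all integers }m\in[n/\alpha,n).
\]
Adding this inequality over the heavy cubes of $\D_n$ inside $Q\in\D_m$ shows that the heavy cubes satisfy \eqref{eq:thin} with $A=1$. So they do not cover $F$, and some leaf is contained in no heavy cube.

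For a leaf $l$, let $\Sigma_l$ be the set of $\nu$ for which $l$ is contained in no heavy cube. These sets are closed, and we have shown that they cover $\Sigma$. Given $\e>0$, let $h_l(\nu)=(\e-\operatorname{dist}(\nu,\Sigma_l))_+$, with $h_l=0$ if $\Sigma_l$ is empty. By Brouwer's theorem, the map
\[
\nu\longmapsto\Big(h_l(\nu)\Big/\sum_{l'}h_{l'}(\nu)\Big)_l
\]
has a fixed point $\nu^\e\in\Sigma$. If $\nu^\e[l]>0$, then $\operatorname{dist}(\nu^\e,\Sigma_l)<\e$. Therefore a limit point $\nu$ of $\nu^\e$, as $\e\to0$, lies in $\Sigma_l$ whenever $\nu[l]>0$. A heavy cube would contain a leaf of positive mass, so $\nu$ has no heavy cubes.

Now let $n_1\to\infty$ along a subsequence on which every $\nu[q]$ converges. The limits $\mu[q]$ are additive and satisfy \eqref{eq:frostman}. They define a probability measure on the nested sequences of dyadic cubes that meet $F$. Map each sequence to its point of intersection, and let $\mu_q$ be the image of the restriction to the sequences that pass through $q$.
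\end{proof}

\begin{proposition}\label{pr:gain}
If $D_\alpha F>\frac d2$, then there are $\delta\in(0,1)$ and a mass distribution on $F$ such that, for all large $n$ and all $q\in\D_n$,
\begin{equation}\label{eq:gain}
w(q)\le2^{-\delta n}\max_{(1+\delta)n/\alpha\le m\le n}w(q|m).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:dim}(1), choose $\alpha_0\in(1,\alpha)$ and $\gamma$ with $\frac d2<\gamma<D_{\alpha_0}F$. Fix $\lambda\in(\alpha_0/\alpha,1)$, and apply Lemma~\ref{lem:frostman} with $\alpha_0$ and $\gamma$. Starting from $q$, iterate \eqref{eq:frostman} until the generation is at most $\lambda n$ for the first time. We reach $m\in(\lambda n/\alpha_0,\lambda n]$ with $\mu[q]\le2^{-\gamma(n-m)}\mu[q|m]$. Thus $w(q)\le2^{-(\gamma-d/2)(1-\lambda)n}w(q|m)$, and any small enough $\delta$ will do.
\end{proof}

\section{Sectorial Local Nondeterminism and Cancellation}

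Fix $0<a<b<\infty$. Our Gaussian input is the following form of the sectorial local nondeterminism of \citet[Proposition 4.2]{KX}. We include a short proof.

\begin{lemma}\label{lem:LND}
Let $u,u^1,\ldots,u^n\in[a,b]^N$. Given $B(u^1),\ldots,B(u^n)$, the vector $B(u)$ is Gaussian with covariance $vI$, where
\[
v\ge\frac{a^N}{2b}\max_{1\le i\le N}\min_{1\le j\le n}|u_i-u^j_i|.
\]
\end{lemma}

\begin{proof}
Write $B_1(t)=W([0,t])$ with $W$ a white noise. Fix $i$, and let $r=(a/b)\min_j|u_i-u_i^j|\le a$. Let $S^-$ and $S^+$ be the boxes whose $i$th sides are $(u_i-r,u_i)$ and $(u_i,u_i+r)$, and whose other sides are $[0,a]$. The variable $H=W(S^-)-W(S^+)$ is orthogonal to every $B_1(u^j)$. It has variance $2a^{N-1}r$, and $\E[HB_1(u)]=a^{N-1}r$. The Cauchy--Schwarz inequality gives $v\ge a^{N-1}r/2$.
\end{proof}

For a function $G$ on $\R^d$ and $\e\in(0,1]$, put $G_\e(x)=\e^{-d/2}G(x/\sqrt\e)$. In the rest of this section, $\sigma$ is a non-random finite measure on $[a,b]^N\times\R^d$, and $\bar\sigma$ is its first marginal. No constant depends on $\sigma$ or $\e$.

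\begin{lemma}\label{lem:moment}
If $G\ge0$ is bounded and integrable, then for every integer $p\ge1$,
\[
\Big\|\int G_\e(B(u)-y)\,\sigma(du\,dy)\Big\|_p\le A_p\sup_{z\in\R^N}\int\frac{\bar\sigma(du)}{(\e+|u-z|)^{d/2}}.
\]
\end{lemma}

\begin{proof}
Given $u^1,\ldots,u^{j-1}$, let $\Gamma=\prod_{i=1}^N\{u_i^1,\ldots,u_i^{j-1}\}$. For $j=1$, let $\Gamma=\{(a,\ldots,a)\}$. By Lemma~\ref{lem:LND}, the conditional variance $v$ of $B_1(u^j)$ is at least $c\operatorname{dist}(u^j,\Gamma)$. Hence
\begin{align*}
\E\big[G_\e(B(u^j)-y^j)\,\big|\,B(u^1),\ldots,B(u^{j-1})\big]&\le A\min(\e^{-d/2},v^{-d/2})\\
&\le A\sum_{z\in\Gamma}(\e+|u^j-z|)^{-d/2}.
\end{align*}
Expand the $p$th moment, and integrate in the order $j=p,p-1,\ldots,1$, using $\#\Gamma\le p^N$.
\end{proof}

The next estimate passes from the vanishing of mixed moments to a square function. This is the classical superorthogonality argument surveyed by \citet{Pierce}. The sheet forces us to pair times one coordinate at a time, and we handle this with a special case of the inequality of \citet{Finner}.

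\begin{proposition}\label{pr:cancel}
Let $g$ be a real Schwartz function whose Fourier transform has compact support in $\R^d\setminus\{0\}$. Fix $A_0,\delta>0$ and $0<\kappa<\delta/2$. Suppose that for all $z\in\R^N$,
\begin{equation}\label{eq:H}
\bar\sigma(\ball(z,\e))\le A_0\e^{d/2+\delta},\qquad\bar\sigma(\ball(z,r))\le A_0r^{d/2}\quad(r\ge\e).
\end{equation}
Then for every even $p\ge2$,
\[
\Big\|\int g_\e(B(u)-y)\,\sigma(du\,dy)\Big\|_p\le A_p\e^\kappa.
\]
\end{proposition}

\begin{proof}
The total mass of $\sigma$ is bounded, by \eqref{eq:H}. Choose $\eta\in(0,1)$ with $\delta-N\eta>2\kappa$, and let $h=\e^{1-\eta}$. For $k\in\Z^N$, let $Y_k$ be the part of the integral that comes from $u\in h(k+[0,1)^N)$. After splitting $\sigma$ into $2^N$ pieces, we may assume that all the indices $k$ that occur are congruent modulo $2\Z^N$. We must estimate
\begin{equation}\label{eq:expand}
\sum_{k^1,\ldots,k^p}\E[Y_{k^1}\cdots Y_{k^p}].
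\end{equation}
A tuple $(k^1,\ldots,k^p)$ determines partitions $\pi_1,\ldots,\pi_N$ of $\{1,\ldots,p\}$. Here $j$ and $j'$ share a block of $\pi_i$ when $k_i^j=k_i^{j'}$.

\emph{Case 1: some $\pi_i$ has a block $\{j\}$.} The corresponding times satisfy $|u^j_i-u^{j'}_i|\ge h$ for all $j'\ne j$. Condition on the $B(u^{j'})$ with $j'\ne j$. By Lemma~\ref{lem:LND} and Fourier inversion, the conditional expectation of $g_\e(B(u^j)-y^j)$ has modulus at most
\[
\int_{\R^d}|\hat g(\sqrt\e\,\xi)|\,e^{-ch|\xi|^2}\,d\xi\le A\e^{-d/2}\exp(-c\e^{-\eta}).
\]
The other factors are bounded by $A\e^{-d/2}$. So these tuples contribute at most $A\e^{-pd/2}\exp(-c\e^{-\eta})\le A\e^{p\kappa}$ to \eqref{eq:expand}.

\emph{Case 2: every block of every $\pi_i$ has at least two elements.} We use the following fact. Let $a_1,\ldots,a_p\ge0$ be functions, each of some of the integer variables $z_1,\ldots,z_l$. If every variable occurs in at least two of the functions, then
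\begin{equation}\label{eq:finner}
\sum_{z_1,\ldots,z_l}\ \prod_{j=1}^pa_j\le\prod_{j=1}^p\|a_j\|_{\ell^2},
\end{equation}
where each norm is taken over the variables of that function. Indeed, suppose $z_1$ occurs in $a_j$ exactly for $j\in J$. Since $\#J\ge2$, H\"older's inequality gives $\sum_{z_1}\prod_{j\in J}a_j\le\prod_{j\in J}(\sum_{z_1}a_j^2)^{1/2}$. Induction on $l$ proves \eqref{eq:finner}.

Fix the partitions, and introduce one variable for each block of each $\pi_i$. Apply \eqref{eq:finner} with $a_j=|Y_{k^j}|$. The number of choices of partitions depends only on $p$ and $N$. So the tuples of Case~2 contribute at most $A\,\E[(\sum_kY_k^2)^{p/2}]$.

A cube of side $h$ is covered by $A\e^{-N\eta}$ balls of radius $\e$. Thus $|Y_k|\le A\e^{\delta-N\eta}$, and
\[
\sum_kY_k^2\le A\e^{\delta-N\eta}\int|g_\e(B(u)-y)|\,\sigma(du\,dy).
\]
By Lemma~\ref{lem:moment} and \eqref{eq:H}, the last integral has $L^{p/2}$ norm at most $A\log(2/\e)$. Since $\delta-N\eta>2\kappa$, the proposition follows.
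\end{proof}

\section{Proof of Theorem \ref{th:main}: First Part}

Take $\mu$ and $\delta$ from Proposition~\ref{pr:gain}. It suffices to treat a fixed integer $R>1$. All constants in this section are uniform over $\AR$. By the Arzel\`a--Ascoli theorem, $\AR$ is compact in the uniform topology.

\subsection{Approximate Local Times}

Let $\psi$ be a real, even Schwartz function such that $\hat\psi$ has compact support and equals $1$ near the origin. For $(\phi,f)\in\AR$, write $X=B\circ\phi+f$, and let $\nu$ be the image of $\mu$ under $X$. With $\e=2^{-n}$, define
\[
L_n(x)=\int\psi_\e(X(t)-x)\,\mu(dt),\qquad M_n=\sup_x|L_n(x)|.
\]
The function $g=\psi_{1/2}-\psi$ is allowed in Proposition~\ref{pr:cancel}, and
\begin{equation}\label{eq:diff}
L_{n+1}(x)-L_n(x)=\int g_\e(X(t)-x)\,\mu(dt).
\end{equation}

Although $\psi$ changes sign, $M_n$ controls the $\nu$-measure of balls. Choose a Schwartz function $\omega\ge\1_{\ball(0,1)}$ whose Fourier transform is supported in $\{\hat\psi=1\}$. For instance, take a large multiple of $|h|^2$, where $\hat h\ge0$ is a smooth bump with very small support. Then $\omega_\e*\nu=\omega_\e*L_n\le AM_n$. Covering a ball by balls of radius $\sqrt\e$, we obtain
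\begin{equation}\label{eq:ball}
\nu(\ball(x,r))\le AM_nr^d\qquad\text{for all }x\in\R^d,\ r\ge\sqrt\e.
\end{equation}

\subsection{Localization}

Let $n$ be large. For $q\in\D_n$, let $q^*$ be an ancestor that attains the maximum in \eqref{eq:gain}. Put
\[
\sigma_Q=\sum_{q\in\D_n:\ q^*=Q}\mu_q,\qquad\mathscr S_n=\{Q:\ \sigma_Q\ne0\}.
\]
Then $\mu=\sum_{Q\in\mathscr S_n}\sigma_Q$ and $\#\mathscr S_n\le A2^{Nn}$. Each $Q\in\mathscr S_n$ has $w(Q)>0$ and $\ell(Q)^\alpha\le\e^{1+\delta}$. We claim that for all $z$,
\begin{equation}\label{eq:sigmaQ}
\sigma_Q(\ball(z,\e))\le Aw(Q)\e^{d/2+\delta},\qquad\sigma_Q(\ball(z,r))\le Aw(Q)r^{d/2}\quad(r\ge\e).
\end{equation}
The first bound follows from \eqref{eq:gain}. For the second, suppose that $q\subset Q'\subset Q$ are dyadic and $q^*=Q$. Then $w(Q')\le w(Q)$ by maximality. So the cubes $q\subset Q'$ contribute at most $w(Q)\ell(Q')^{d/2}$ to the mass of $\sigma_Q$. If $r\le\ell(Q)$, a ball of radius $r$ meets boundedly many cubes $Q'$ with $r/2<\ell(Q')\le r$. If $r>\ell(Q)$, take $Q'=Q$. This proves \eqref{eq:sigmaQ}.

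Next we discretize $\AR$ on $Q$. Expand $\phi$ and $f$ at a fixed point of $F\cap Q$, to degrees $\lceil\alpha\rceil-1$ and $\lceil\alpha/2\rceil-1$. On $F\cap Q$ the remainders are at most $A\e^{1+\delta}$ and $A\e^{(1+\delta)/2}$. Round the Taylor coefficients to multiples of $\e^2$, and keep one member of $\AR$ for each outcome that occurs. This gives a non-random set $\mathscr N_{n,Q}\subset\AR$ with at most $2^{An}$ elements. For each $(\phi,f)\in\AR$, some $(\phi',f')\in\mathscr N_{n,Q}$ satisfies
\begin{equation}\label{eq:net}
|\phi-\phi'|\le A\e^{1+\delta}\quad\text{and}\quad|f-f'|\le A\e^{(1+\delta)/2}\quad\text{on }F\cap Q.
\end{equation}

Let $Q\in\mathscr S_n$, $(\phi',f')\in\mathscr N_{n,Q}$, and $x'\in\e\Z^d\cap\ball(0,2n)$. Let $\sigma$ be the image of $\sigma_Q/w(Q)$ under $t\mapsto(\phi'(t),x'-f'(t))$. It satisfies \eqref{eq:H}, by \eqref{eq:adm} and \eqref{eq:sigmaQ}. Write $X'=B\circ\phi'+f'$, and apply Proposition~\ref{pr:cancel} with $\kappa=\delta/4$. The inequality
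\begin{equation}\label{eq:good}
\Big|\int g_\e(X'(t)-x')\,\sigma_Q(dt)\Big|\le\e^{\delta/8}w(Q)
\end{equation}
fails with probability at most $A_p\e^{p\delta/8}$. There are at most $2^{An}$ choices of $(Q,\phi',f',x')$. Take $p$ large and use the Borel--Cantelli lemma. Almost surely, for all large $n$, \eqref{eq:good} holds for all of these choices.

\subsection{The Recursion}

Fix a sample function with this property and with property \eqref{eq:modulus}. From now on, constants and the meaning of ``large $n$'' may depend on the sample function, but not on $(\phi,f,x)$.

Let $\eta=\delta/(16d)$. Given $(\phi,f,x)$, call $Q\in\mathscr S_n$ \emph{near} if $|X(t)-x|\le\e^{1/2-\eta}$ for some $t\in F\cap Q$. Since $g$ decays rapidly, the cubes that are not near contribute at most $A\e$ in total to \eqref{eq:diff}.

The oscillation of $X$ on $F\cap Q$ is at most $A\sqrt{n\,\ell(Q)}$. Thus, if $Q\in\D_m$ is near and $n$ is large, $X(F\cap Q)\subset\ball(x,2\e^{-\eta}2^{-m/2})$. Because $\mu=\sum_{Q\in\D_m}\mu_Q$ for each $m$, \eqref{eq:ball} yields
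\begin{equation}\label{eq:near}
\sum_{Q\text{ near}}w(Q)\le\sum_{m=0}^n2^{md/2}\,\nu\big(\ball(x,2\e^{-\eta}2^{-m/2})\big)\le An\,\e^{-\delta/16}M_n.
\end{equation}

Let $Q$ be near. Then $|x|\le n$, since $X$ is uniformly bounded on $F$. Choose $(\phi',f')$ as in \eqref{eq:net}, and let $x'$ be a point of $\e\Z^d$ closest to $x$. By \eqref{eq:modulus}, the functions $X-x$ and $X'-x'$ differ by at most $\e^{1/2+\delta/4}$ on $F\cap Q$. With $H(z)=(1+|z|)^{-d-1}$, the mean value theorem and \eqref{eq:good} give
\[
\Big|\int g_\e(X-x)\,d\sigma_Q\Big|\le\e^{\delta/8}w(Q)+A\e^{\delta/4}\int H_\e(X-x)\,d\sigma_Q.
\]
Summing \eqref{eq:ball} over dyadic annuli shows that $\int H_\e(X-x)\,d\mu\le AM_n$. Now add over the near cubes and use \eqref{eq:near}. For all $n\ge n_1$, where $n_1$ does not depend on $(\phi,f)$, we obtain
\begin{equation}\label{eq:recursion}
\sup_x|L_{n+1}(x)-L_n(x)|\le2^{-\delta n/20}(1+M_n).
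\end{equation}

\subsection{Interior Points}

By \eqref{eq:recursion}, $1+M_{n+1}\le(1+2^{-\delta n/20})(1+M_n)$. Also $M_{n_1}\le2^{n_1d/2}\sup|\psi|$. So $M_n$ is bounded uniformly in $n$ and $(\phi,f)$. A second use of \eqref{eq:recursion} shows that $L_n$ converges uniformly on $\AR\times\R^d$. Each $L_n$ is jointly continuous, and hence so is the limit $L$.

Since $L_n=\psi_\e*\nu\to\nu$ in the sense of distributions, $L(\phi,f,\cdot)$ is a density of $\nu$. It is nonnegative, has integral one, and vanishes off the compact set $X(F)$.

For each pair in $\AR$, choose $\zeta$ at which its density is positive. By continuity there are a neighborhood $V$ of the pair and $r>0$ such that $L>0$ on $V\times\ball(\zeta,r)$. Thus $\ball(\zeta,r)\subset(B\circ\phi+f)(F)$ for all $(\phi,f)\in V$. Finitely many such neighborhoods cover $\AR$, and part (1) follows.\qed

\section{Proof of Theorem \ref{th:main}: Second Part}

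The main task is to avoid one prescribed value.

\begin{proposition}\label{pr:avoid}
Suppose $D_\alpha F<\frac d2$. Fix $x\in\R^d$ and $\tau>0$.
\begin{enumerate}
\item Let $\phi_*$ be a fixed admissible $C^\infty$ map. Almost surely there is an admissible $C^\infty$ map $\phi$ with $\|\phi-\phi_*\|_{C^\alpha}<\tau$ and $x\notin B(\phi F)$.
\item Let $f_*:K\to\R^d$ be a fixed $C^\infty$ map. Almost surely there is a $C^\infty$ map $f$ with $\|f-f_*\|_{C^{\alpha/2}}<\tau$ and $x\notin(B+f)(F)$.
\end{enumerate}
\end{proposition}

Steps 1--3 prove (1). Step 4 proves (2) and completes the proof of the theorem. Points are polar when $d\ge2N$ \citep[Theorem 1.2]{KX}, so in proving (1) we may assume $d<2N$.

\subsection{Step 1: The Available Moves}

By Lemma~\ref{lem:dim}(1), $F$ is $(\alpha',\gamma)$-thin for some $\alpha'>\alpha$ and $0<\gamma<\frac d2$. Choose $\lambda\in(1,\frac54]$ with $\lambda^2\alpha<\alpha'$, and put
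\begin{gather*}
\e_k=2^{-\lambda^k},\qquad m_k=\lceil\lambda^{k+2}/\alpha'\rceil,\\
\eta=\tfrac15(\lambda-1)(\tfrac d2-\gamma),\qquad\rho(r)=\sqrt r\,\log(1/r).
\end{gather*}
The function $\rho$ is increasing for small $r$. Let $k_0$ be a large integer; no constant below depends on it. We consider only $k\ge k_0$, so we may assume $2^{-m_k}\ge\e_k$.

Take a non-random cover $\CC$ that satisfies \eqref{eq:thin} for $(\alpha',\gamma)$, and whose cubes meet $F$ and have sides less than $\e_{k_0+1}$. Fix $t_q\in F\cap q$ for each $q\in\CC$. Set
\[
\CC_k=\{q\in\CC:\ \e_{k+1}\le\ell(q)<\e_k\},\qquad\W_k=\{Q\in\D_{m_k}:\ Q\cap F\ne\varnothing\}.
\]
Then $\CC_{k_0}$ is empty. Each $q\in\CC_k\cup\CC_{k+1}$ lies in exactly one $Q\in\W_k$, and its generation $n$ satisfies $n/\alpha'\le m_k\le n$.

Let $\chi_Q$ be a rescaled copy of a fixed smooth function. It equals $1$ on $Q$ and vanishes outside the concentric cube of side $2\ell(Q)$. Starting from $\phi_{k_0}=\phi_*$, we allow the moves
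\begin{equation}\label{eq:move}
\phi_{k+1}=\phi_k+\sum_{Q\in\W_k}U_Q\chi_Q,\qquad U_Q\in G_k:=\e_{k+1}\Z^N\cap[-\e_k,\e_k]^N.
\end{equation}
Call the resulting maps \emph{reachable}. The supports of the $\chi_Q$ have bounded overlap. So the $k$th move has supremum norm at most $A\e_k$, and $C^\alpha$ norm at most
\[
A\e_k2^{\alpha m_k}\le A\e_k^{1-\lambda^2\alpha/\alpha'}.
\]
Hence, for large $k_0$, all reachable maps are within $\tau$ of $\phi_*$ in $C^\alpha$ and satisfy \eqref{eq:adm} with a fixed $R$.

On a given $Q\in\W_k$, at most $3^N$ bumps from each stage $j\le k$ are nonzero. Since $\#G_j\le\e_{j+1}^{-N}$, the number of ways to choose all of their coefficients is at most
\begin{equation}\label{eq:count}
\prod_{j=k_0}^k\e_{j+1}^{-N3^N}\le\e_k^{-A}.
\end{equation}

\subsection{Step 2: Three Properties of the Sample Function}

Write $X_k=B\circ\phi_k-x$. For $i\in\{0,1\}$ and a dyadic cube $Q$, define
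\[
S^i_k(Q)=\sum_{q\in\CC_{k+i},\ q\subset Q}\Big(\frac{\ell(q)}{\e_k}\Big)^{d/2}\1\{|X_k(t_q)|\le\rho(\e_k)\}.
\]
We claim that, with probability tending to one as $k_0\to\infty$, the following hold for all $k\ge k_0$ and all sequences of moves.
\begin{enumerate}
\item[(a)] If $j\ge k$, $\e_k\le r\le\e_{k_0}$, and $s,t\in F$ satisfy $|s-t|\le\sqrt N\,r$, then $|X_j(s)-X_k(t)|\le\frac12\rho(r)$.
\item[(b)] $S^1_k(Q)\le\e_k^{4\eta}$ for every $Q\in\W_k$.
\item[(c)] Let $q\in\CC_k\cup\CC_{k+1}$, $q\subset Q\in\W_k$, and $r=\max(\ell(q),\e_{k+1})$. Fix $\phi_k$ and all the coefficients in \eqref{eq:move} except $U_Q$. Then the proportion of $U_Q\in G_k$ for which $|X_{k+1}(t_q)|\le\rho(r)$ is at most $\e_k^{-\eta}(r/\e_k)^{d/2}$.
\end{enumerate}

Property (a) follows from \eqref{eq:modulus}, since $|\phi_j(s)-\phi_k(t)|\le Ar$. For the other two, apply Lemma~\ref{lem:moment} with $G=\1_{\ball(0,1)}$ and $\e=\rho(r)^2\ge r$. For non-random $u_l\in[1/R,R]^N$ and $y_l\in\R^d$, it gives
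\begin{equation}\label{eq:hits}
\big\|\#\{l:\ |B(u_l)-y_l|\le\rho(r)\}\big\|_p\le A_p\,\rho(r)^d\sup_z\sum_l(r+|u_l-z|)^{-d/2}.
\end{equation}

For (b), fix $\phi_k$ and $Q$, and consider the cubes $q\in\CC_{k+1}$ inside $Q$ with a given side $\ell$. For any $z$ and any $r\ge\e_k$, at most $A(r/\ell)^\gamma$ of them satisfy $|\phi_k(t_q)-z|\le r$. Indeed, by \eqref{eq:adm} these cubes lie in boundedly many dyadic subcubes of $Q$ with side comparable to $\min(r,\ell(Q))$, and \eqref{eq:thin} applies to each subcube. Since $\gamma<\frac d2$, it follows that
\[
\sum_q(\e_k+|\phi_k(t_q)-z|)^{-d/2}\le A\e_k^{-d/2}(\e_k/\ell)^\gamma.
\]
Use \eqref{eq:hits} and add over the dyadic values $\ell<\e_{k+1}$. The result is
\[
\|S^1_k(Q)\|_p\le A_p\log^d(1/\e_k)\sum_\ell(\ell/\e_k)^{d/2-\gamma}\le A_p\log^d(1/\e_k)\,\e_k^{5\eta}.
\]

In (c), the point $\phi_{k+1}(t_q)$ runs through a translate of $G_k$, because $\chi_Q(t_q)=1$. Since $r\ge\e_{k+1}$ and $\frac d2<N$,
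\[
\sup_z\frac1{\#G_k}\sum_{U\in G_k}(r+|U-z|)^{-d/2}\le A\e_k^{-d/2}.
\]
By \eqref{eq:hits}, the proportion in (c) has $L^p$ norm at most $A_p\log^d(1/\e_k)(r/\e_k)^{d/2}$.

Thus each instance of (b) or (c) fails with probability at most $A_p\e_k^{p\eta/2}$. There are at most $\e_k^{-A}$ relevant cubes at stage $k$. By \eqref{eq:count}, there are therefore at most $\e_k^{-A}$ distinct instances. For large $p$ the total probability of failure is at most $A\sum_{k\ge k_0}\e_k$. This proves the claim.

\subsection{Step 3: Choosing the Moves}

Fix a sample function that satisfies (a)--(c). We use the symmetric Lov\'asz local lemma \citep[Chapter 5]{AS} in the following form. Suppose each of finitely many events has probability at most $\pi$, and is independent of the family of all the others apart from at most $J-1$ of them. If $e\pi J\le1$, then with positive probability none of the events occurs.

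We choose the moves inductively so that
\begin{align}
S^0_k(Q)&\le\e_k^{2\eta}&&\text{for all }Q\in\W_k,\label{eq:inv}\\
|X_{k+1}(t_q)|&>\tfrac12\rho(\ell(q))&&\text{for all }q\in\CC_k.\label{eq:clear}
\end{align}
Inequality \eqref{eq:inv} is trivial for $k=k_0$. Assume that it holds for $k$, and choose the $U_Q$ in \eqref{eq:move} independently and uniformly from $G_k$. Probabilities in the next two paragraphs refer only to this choice.

Suppose that $q\in\CC_k$ violates \eqref{eq:clear}. Then $|X_{k+1}(t_q)|\le\frac12\rho(\e_k)$, so $|X_k(t_q)|\le\rho(\e_k)$ by (a). By (c), the probability that some $q\in\CC_k$ inside a given $Q\in\W_k$ violates \eqref{eq:clear} is therefore at most
\[
\e_k^{-\eta}S^0_k(Q)\le\e_k^\eta.
\]

Suppose next that $q\in\CC_{k+1}$ contributes to $S^0_{k+1}(Q)$. Then $|X_{k+1}(t_q)|\le\rho(\e_{k+1})\le\frac12\rho(\e_k)$, and again $|X_k(t_q)|\le\rho(\e_k)$. By (c) and (b), the mean of $S^0_{k+1}(Q)$ is at most $\e_k^{-\eta}S^1_k(Q)\le\e_k^{3\eta}$. So $S^0_{k+1}(Q)>\e_{k+1}^{2\eta}$ with probability at most $\e_k^{(3-2\lambda)\eta}\le\e_k^{\eta/2}$.

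Let $E_Q$ be the union of these two events. It has probability at most $2\e_k^{\eta/2}$, and it depends only on the $U_{Q'}$ with $Q'\cap Q\ne\varnothing$. For large $k_0$ the local lemma applies with $J=5^N$. Hence some move avoids every $E_Q$. It satisfies \eqref{eq:clear}. It also gives \eqref{eq:inv} for $k+1$, since each member of $\W_{k+1}$ lies in a member of $\W_k$.

The cover is finite, so we can stop at a stage $j$ such that $\CC_k$ is empty for all $k\ge j$. Every $s\in F$ belongs to some $q\in\CC_k$ with $k<j$. Property (a), with $k+1$ in place of $k$ and $r=\ell(q)$, gives $|X_j(s)-X_{k+1}(t_q)|\le\frac12\rho(\ell(q))$. By \eqref{eq:clear}, $X_j(s)\ne0$. Thus $x\notin B(\phi_jF)$. Letting $k_0\to\infty$ proves Proposition~\ref{pr:avoid}(1).

\subsection{Step 4: Drifts and Category}

For Proposition~\ref{pr:avoid}(2), put $X_k=B+f_k-x$, where $f_{k_0}=f_*$ and
\[
f_{k+1}=f_k+\sum_{Q\in\W_k}U_Q\chi_Q,\qquad U_Q\in G_k:=\sqrt{\e_{k+1}}\,\Z^d\cap[-\sqrt{\e_k},\sqrt{\e_k}]^d.
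\]
The $k$th move has $C^{\alpha/2}$ norm at most $A(\e_k2^{\alpha m_k})^{1/2}$, which is again summable. The bound $\e_k^{-A}$ in \eqref{eq:count} remains valid. Property (a) holds because $|f_j(s)-f_k(t)|\le A\sqrt r$. Property (b) follows from \eqref{eq:hits} as before, with the points $t_q$ and the levels $x-f_k(t_q)$. Property (c) is now deterministic, since a ball of radius $\rho(r)\ge\sqrt{\e_{k+1}}$ contains a proportion at most $A\rho(r)^d\e_k^{-d/2}$ of $G_k$. The assumption $d<2N$ is not needed here. Step~3 used only (a)--(c) and the supports of the bumps, so it applies unchanged. This proves the proposition.

The admissible maps form an open subset $\mathscr U$ of the separable Banach space $c^\alpha$. Apply Proposition~\ref{pr:avoid}(1) to all $x\in\Q^d$, all rational $\tau>0$, and a countable dense set of smooth maps $\phi_*\in\mathscr U$. Almost surely each set $\{\phi\in\mathscr U:\ x\notin B(\phi F)\}$ is dense in $\mathscr U$. It is open because $F$ is compact and $B$ is continuous. The intersection of these sets is residual, and it is dense by Baire's theorem. For $\phi$ in the intersection, the compact set $B(\phi F)$ misses $\Q^d$, and so it is nowhere dense. The same argument in $c^{\alpha/2}$ treats drifts.\qed

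\section{Proof of Theorem \ref{th:smooth}}

Condition \eqref{eq:threshold} implies that $\alpha>1$ and
\[
\frac{\alpha\dimh F-\dimp F}{\alpha-1}>\frac d2.
\]
So the first assertion follows from Lemma~\ref{lem:dim}(2) and Theorem~\ref{th:main}(1).

For the second, choose $\gamma\in(0,\frac d2)$ so close to $\frac d2$ that $\alpha<(\overline s-\gamma)/(\underline s-\gamma)$. The set of Lemma~\ref{lem:dim}(3) has $D_\alpha F\le\gamma<\frac d2$. The identity map is admissible, so Theorem~\ref{th:main}(2) completes the proof.\qed

\begin{remark}\label{rem:rot}
The sheet vanishes on the boundary of $\R^N_+$, so any statement about rotations must keep enough of the set off that boundary. Let $E$ be a Borel set, and let $\mathscr R$ be a compact set of rotations such that $\theta E\subset\R^N_+$ and $\dimh(\theta E\cap(0,\infty)^N)>\frac d2$ for each $\theta\in\mathscr R$. Given $\theta$, choose a compact $F\subset\theta E\cap(0,\infty)^N$ with $\dimh F>\frac d2$, and choose $\alpha$ as in \eqref{eq:threshold}. For all $\theta'$ near $\theta$, the pairs $(\theta'\theta^{-1},0)$ lie in a single $\AR$. Finitely many such neighborhoods cover $\mathscr R$. Thus Theorem~\ref{th:smooth} gives a finite set that meets the interior of every $B(\theta E)$, which is the theorem of Khoshnevisan and Xiao.
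\end{remark}

\section{Continuously Differentiable Deformations}

The space $c^1$ consists of the continuously differentiable maps. The set in the next proposition has $D_\alpha F=N$ for every $\alpha>1$, by Lemma~\ref{lem:dim}(2).

\begin{proposition}\label{pr:C1}
There is a compact $F\subset[1,2]^N$ with $\dimh F=N$ such that, almost surely, $B(\phi F)$ is nowhere dense for a residual set of admissible $\phi\in c^1$.
\end{proposition}

\begin{proof}
Let $F$ consist of the points all of whose coordinates have the form $1+\sum_{j\ge1}b_j2^{-j}$, where $b_j\in\{0,1\}$ and $b_j=0$ whenever $4^k<j\le4^k+2^k$ for some $k\ge1$. The prescribed digits have density zero, so $\dimh F=N$.

Fix $x\in\R^d$ and a smooth admissible $\phi_*$. Let $n=4^k$ and $\ell=2^{-n-\sqrt n}$. Then $F$ is covered by at most $2^{Nn}$ cubes $z+[0,\ell]^N$ with $z\in F\cap2^{-n}\Z^N$. Let $e_1$ be the first coordinate vector. The process $h\mapsto B_1(\phi_*(z)+he_1)$ has the increments of a Brownian motion whose variance parameter is bounded below. Consider its increments over intervals of length $\rho(\ell)^2$. The probability that it stays within $\rho(\ell)$ of $x_1$ for all $0\le h\le2^{-n}/n$ is at most $A\exp(-c\,2^{\sqrt n}/n^3)$.

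By the Borel--Cantelli lemma, almost surely, for all large $k$ and all $z$, there is $h_z\in[0,2^{-n}/n]$ with $|B(\phi_*(z)+h_ze_1)-x|>\rho(\ell)$. Take smooth bumps $\chi_z$ with disjoint supports, equal to $1$ on $z+[0,\ell]^N$, and with $C^1$ norms at most $A2^n$. The map $\phi=\phi_*+\sum_zh_z\chi_ze_1$ is within $A/n$ of $\phi_*$ in $C^1$. It sends $F\cap(z+[0,\ell]^N)$ into $\ball(\phi_*(z)+h_ze_1,A\ell)$. By \eqref{eq:modulus}, $x\notin B(\phi F)$ for large $k$. The category argument of Section~5 finishes the proof.
\end{proof}

\section{A Final Remark}

Proposition~\ref{pr:cancel} also improves the regularity of the undeformed local time. Let $\mu$ be a probability measure on $F$ with $\mu(\ball(z,r))\le Ar^s$ for all $z$ and $r$, where $s>\frac d2$. Take $X=B$ in \eqref{eq:diff}. Then \eqref{eq:H} holds with $\delta=s-\frac d2$.

Apply the proposition on a grid of mesh $\e^{d+1+\delta}$ in $\ball(0,n)$. Between grid points, use the Lipschitz bound $A\e^{-(d+1)/2}$ for $g_\e$. Outside the ball, use the decay of $g$. The Borel--Cantelli lemma shows that, for each $\kappa<\delta/2$, almost surely
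\[
\sup_x|L_{n+1}(x)-L_n(x)|\le2^{-\kappa n}\quad\text{for all large }n.
\]
The Fourier transform of $L_{n+1}-L_n$ is supported in $\ball(0,A2^{n/2})$. By Bernstein's inequality, the $C^\beta$ norm of this difference is at most $A2^{(\beta/2-\kappa)n}$. Hence the local time is almost surely of class $C^\beta$ on $\R^d$ for every $0<\beta<s-\frac d2$. The corresponding range in \citet[Theorem 8.1]{KX} is $\beta<\min\{1,\frac2{N+1}(s-\frac d2)\}$.

\begin{thebibliography}{99}

\bibitem[Alon and Spencer(2008)]{AS}
N.~Alon and J.~H. Spencer, \emph{The Probabilistic Method}, 3rd ed., Wiley, 2008.

\bibitem[Bass and Burdzy(2001)]{BB1}
R.~F. Bass and K.~Burdzy, The supremum of Brownian local times on H\"older curves, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{37} (2001), 627--642; erratum, \textbf{38} (2002), 799--800.

\bibitem[Bass and Burdzy(2023)]{BB2}
R.~F. Bass and K.~Burdzy, The supremum of Brownian local times on H\"older curves, II, arXiv:2307.13001.

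\bibitem[Erraoui and Hakiki(2021)]{EH}
M.~Erraoui and Y.~Hakiki, Images of fractional Brownian motion with deterministic drift: positive Lebesgue measure and non-empty interior, arXiv:2112.02055.

\bibitem[Falconer(1997)]{Falconer}
K.~Falconer, \emph{Techniques in Fractal Geometry}, Wiley, 1997.

\bibitem[Finner(1992)]{Finner}
H.~Finner, A generalization of H\"older's inequality and some probability inequalities, \emph{Ann. Probab.} \textbf{20} (1992), 1893--1901.

\bibitem[Fraser and Yu(2018)]{FY}
J.~M. Fraser and H.~Yu, New dimension spectra: finer information on scaling and homogeneity, \emph{Adv. Math.} \textbf{329} (2018), 273--328.

\bibitem[Kahane(1985)]{Kahane}
J.-P. Kahane, \emph{Some Random Series of Functions}, 2nd ed., Cambridge University Press, 1985.

\bibitem[Katz and Tao(2001)]{KT}
N.~H. Katz and T.~Tao, Some connections between Falconer's distance set conjecture and sets of Furstenburg type, \emph{New York J. Math.} \textbf{7} (2001), 149--187.

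\bibitem[Kaufman(1975)]{Kaufman}
R.~Kaufman, Fourier analysis and paths of Brownian motion, \emph{Bull. Soc. Math. France} \textbf{103} (1975), 427--432.

\bibitem[Khoshnevisan and Xiao(2007)]{KX}
D.~Khoshnevisan and Y.~Xiao, Images of the Brownian sheet, \emph{Trans. Amer. Math. Soc.} \textbf{359} (2007), 3125--3151. Statements are cited as in arXiv:math/0409491.

\bibitem[Mountford(1989)]{Mountford}
T.~S. Mountford, A relation between Hausdorff dimension and a condition on time sets for the image by the Brownian sheet to possess interior-points, \emph{Bull. London Math. Soc.} \textbf{21} (1989), 179--185.

\bibitem[Orey and Pruitt(1973)]{OP}
S.~Orey and W.~E. Pruitt, Sample functions of the $N$-parameter Wiener process, \emph{Ann. Probab.} \textbf{1} (1973), 138--163.

\bibitem[Pierce(2021)]{Pierce}
L.~B. Pierce, On superorthogonality, \emph{J. Geom. Anal.} \textbf{31} (2021), 7096--7183.

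\bibitem[Pitt(1978)]{Pitt}
L.~D. Pitt, Local times for Gaussian vector fields, \emph{Indiana Univ. Math. J.} \textbf{27} (1978), 309--330.

\bibitem[Romito and Tolomeo(2022)]{RT}
M.~Romito and L.~Tolomeo, Yet another notion of irregularity through small ball estimates, arXiv:2207.02716.

\bibitem[Shieh and Xiao(2006)]{ShiehXiao}
N.-R. Shieh and Y.~Xiao, Images of Gaussian random fields: Salem sets and interior points, \emph{Studia Math.} \textbf{176} (2006), 37--60.

\bibitem[Shmerkin and Suomala(2018)]{SS}
P.~Shmerkin and V.~Suomala, Spatially independent martingales, intersections, and applications, \emph{Mem. Amer. Math. Soc.} \textbf{251} (2018), no.~1195.

\bibitem[Wu and Xiao(2007)]{WuXiao}
D.~Wu and Y.~Xiao, Geometric properties of fractional Brownian sheets, \emph{J. Fourier Anal. Appl.} \textbf{13} (2007), 1--37.

\end{thebibliography}
\end{document}
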